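\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[A short proof of the minimal resolution property]{A short proof of the minimal resolution property for points on general curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid in every characteristic, of the theorem of Farkas and Larson that a general Brill--Noether curve $C\subseteq \PP^r$ of genus $g\geq 1$ and degree $d\geq 2r$ has the Minimal Resolution property. The elliptic curves on which the induction rests are written down explicitly, with a hyperplane section lying on a rational normal curve. The semistability of their kernel bundles follows by translating by a torsion point.
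\end{abstract}

\maketitle

\section{Introduction}

How much of the minimal free resolution of a large general set of points on a curve $C\subseteq \PP^r$ can be read off from the curve? Farkas and Larson \cite{FL} showed that on a general curve of degree at least $2r$ the Betti numbers of the points are as small as the curve permits. The aim of this paper is to give a short proof of their theorem.

Throughout, $k$ is an algebraically closed field of any characteristic and $r\geq 2$. For a subscheme $Z\subseteq \PP^r$, we write $b_{i,j}(Z)$ for the number of generators of degree $i+j$ in the $i$-th term of the minimal free resolution of its coordinate ring over $k[x_0,\ldots,x_r]$. Let $C\subseteq \PP^r$ be a smooth nondegenerate curve of genus $g$ and degree $d$, with Hilbert polynomial $P_C(t)=dt+1-g$, and let $\reg(C)$ be the regularity of its ideal. Take a general set $\Gamma\subseteq C$ of $\gamma\geq P_C(\reg(C))$ points and define $u$ by $P_C(u-1)\leq \gamma<P_C(u)$. By \cite{Mus}, \cite{FMP}, the number $b_{i,j}(\Gamma)$ equals $b_{i,j}(C)$ for $j\leq u-2$ and vanishes for $j\geq u+1$, while in the two remaining rows
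$$
b_{i+1,u-1}(\Gamma)-b_{i,u}(\Gamma)=\binom{r}{i}\Bigl(P_C(u)-\gamma-\frac{id}{r}\Bigr).
$$
One says that $C$ has the \emph{Minimal Resolution property} (MRP) if, for all such $\gamma$ and all $i\geq 0$,
\begin{equation}\label{eq:mrp}
b_{i+1,u-1}(\Gamma)\cdot b_{i,u}(\Gamma)=0.
\end{equation}
In that case the formula above gives every entry of these two rows.

The question was first studied for points in $\PP^r$ itself, where the answer is positive for very many points \cite{HS} but negative in general \cite{EPSW}. Musta\c{t}\u{a} \cite{Mus} posed it for arbitrary varieties. Farkas, Musta\c{t}\u{a} and Popa \cite{FMP} proved MRP for canonical curves, and found that it fails for linearly normal curves of large degree.

When $\rho(g,r,d)=g-(r+1)(g-d+r)\geq 0$, exactly one component of the space of pairs consisting of a smooth curve of genus $g$ and a linear series $g^r_d$ dominates $\cM_g$. Its members are called \emph{Brill--Noether curves}; see \cite{Vo} for a survey. For a general complex Brill--Noether curve with $d\geq 2r$, Aprodu, Farkas and Ortega \cite{AFO} obtained MRP when $r$ divides $d$, and also when $d+r\lfloor d/r\rfloor\geq 2g+2r-2$. The complete statement is the main theorem of \cite{FL}.

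\begin{thm}[Farkas--Larson]\label{thm:main}
A general Brill--Noether curve $C\subseteq \PP^r$ of genus $g\geq 1$ and degree $d\geq 2r$ has the Minimal Resolution property.
\end{thm}

Some hypothesis on the degree is needed, since MRP fails whenever $(2r-d)g\geq r$, see \cite[Section 1]{FL}.

Theorem \ref{thm:main} is a statement about vector bundles. The \emph{kernel bundle} of a map $f\colon X\to \PP^r$ is
$$
M_f:=\ker\bigl\{\OO_X^{\oplus (r+1)}\longrightarrow f^*\OO_{\PP^r}(1)\bigr\},
$$
so that $f^*T_{\PP^r}\cong M_f^{\vee}\otimes f^*\OO_{\PP^r}(1)$. For an inclusion $X\subseteq\PP^r$ we also write $M_X$. By \cite{FMP}, what has to be shown for a general Brill--Noether curve $f\colon C\to \PP^r$ is that
\begin{equation}\label{eq:raynaud}
H^0\Bigl(C,\bigwedge^i M_f\otimes \xi\Bigr)=0 \quad \text{for } 0\leq i\leq r \text{ and general } \xi\in \Pic^{g-1+\lfloor id/r\rfloor}(C).
\end{equation}
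We prove this whether or not $f$ is an embedding.

As in \cite{FL}, attaching rational normal curves reduces the problem to the range $2r\leq d\leq 3r-1$, where $\rho\geq 0$ means $g\leq n+1$ with $n:=d-r$. For $n>r$ one then needs an elliptic curve of degree $n$ with semistable kernel bundle which meets a rational normal curve in $n+1$ points. This is the hard part of \cite{FL}. There the elliptic curve is degenerated to an elliptic normal curve with lines attached. The resulting elementary modifications of the tangent bundle are analyzed by two successive inductions on the rank, in which the rational curve is broken according to the Farey neighbours of the slope \cite[Sections 3 and 5]{FL}.

We avoid this analysis by replacing the rational normal curve with the fixed reducible curve $R_0:=R'\cup \Lambda\subseteq \PP^r$ of degree $r$ and arithmetic genus $0$, where
\begin{equation}\label{eq:R0}
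R':=\bigl\{[1:t:\cdots:t^{r-1}:0]\ :\ t\in \PP^1\bigr\}
\quad\text{and}\quad
\Lambda:=\bigl\{[1:0:\cdots:0:v]\ :\ v\in \PP^1\bigr\}.
\end{equation}
Thus $R'$ is a rational normal curve in the hyperplane $x_r=0$, and $\Lambda$ is a line meeting this hyperplane at a point of $R'$.

\begin{thm}\label{thm:ell}
For every $n\geq r+1$ there exist a smooth elliptic curve $J$ and a nondegenerate map $f\colon J\to \PP^r$ of degree $n$ such that $M_f$ is semistable and $f(J)$ passes through $n+1$ distinct smooth points of $R_0$.
\end{thm}

The first $n$ points form a hyperplane section of $J$ lying on $R'$, and the line supplies the last one:

\begin{center}
\begin{tikzpicture}[scale=0.85]
\draw (-0.7,0) -- (6.8,0) node[right] {$R'$};
\draw (0,-0.6) -- (0,2) node[above] {$\Lambda$};
\draw[thick] plot[smooth] coordinates {(-0.7,1.5) (0,1.4) (1,0.9) (1.6,0) (2.2,-0.6) (2.8,0) (3.4,0.6) (4,0) (4.6,-0.6) (5.2,0) (6,1.1)};
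\node[right] at (6,1.1) {$J$};
\foreach \x in {1.6,2.8,4,5.2} {\fill (\x,0) circle (2pt);}
\fill (0,1.4) circle (2pt);
\node[above right] at (0,1.4) {$q$};
\node[below left] at (1.6,0) {$z_1$};
\node[below right] at (5.2,0) {$z_n$};
\end{tikzpicture}
\end{center}

In this position $M_f$ is a subsheaf of $\OO_J^{\oplus r}$, cut out by one linear condition at each point $z_a$ of the hyperplane section. We take these points to be a cyclic subgroup of $J$. By symmetry, the degree of a maximal destabilizing subbundle of $M_f$ is then divisible by $n$. But this degree would have to lie strictly between $-n$ and $0$.

The frame of the argument (Lemmas \ref{lm:smooth}, \ref{lm:glue} and \ref{lm:step}) is that of \cite{FL}, and we include the proofs. For $n=r+1$, the union of an elliptic curve and a rational normal curve through a hyperplane section is the degeneration of canonical curves used in \cite{LV} and \cite{CLV}. Two devices are taken from the work of Coskun, Larson and Vogt on normal bundles \cite[Lemmas 2.6 and 2.7]{CLV}: the determinant of a destabilizing subbundle is constant over a rational base, and invariance under a torsion point makes its degree divisible. The first also appears in \cite[Lemma 3.3]{FL}. In both papers these devices are combined with inductive degeneration arguments. What is new here is the use of $R_0$, and the observation that the inclusion $M_f\subseteq \OO_J^{\oplus r}$ makes divisibility sufficient on its own. We do not treat the other results of \cite{FL}, such as Butler's conjecture.

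\section{Kernel bundles and the Raynaud condition}\label{sec:raynaud}

We start from the following translation of MRP by means of Koszul cohomology, which holds in any characteristic.

\begin{prop}[{\cite[Corollary 1.8]{FMP}}]\label{prop:fmp}
Let $f\colon C\hookrightarrow \PP^r$ be a smooth nondegenerate curve of genus $g$ and degree $d$. Then \eqref{eq:mrp} holds for all $i$ and all $\gamma\geq \max\{g,P_C(\reg(C))\}$ if and only if \eqref{eq:raynaud} holds.
\end{prop}

For Brill--Noether curves the bound $\gamma\geq g$ is automatic. Indeed, if $m=\reg(C)$, then $H^1(C,\OO_C(m-2))=0$, hence $P_C(m)=P_C(m-2)+2d\geq 2d$, whereas $\rho\geq 0$ implies $g<2d$.

\subsection{The Raynaud condition on nodal curves}
All nodal curves below are projective and connected. Vanishing conditions like \eqref{eq:raynaud} originate in \cite{Ra}, and we use the following form.

\begin{defi}\label{def:R}
A map $f\colon X\to \PP^r$ from a nodal curve satisfies the \emph{Raynaud condition} if for each $0\leq i\leq r$ there is a line bundle $\xi_i$ on $X$ with
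$$
h^0\Bigl(X,\bigwedge^i M_f\otimes \xi_i\Bigr)=0 \quad\text{and}\quad h^1\Bigl(X,\bigwedge^i M_f\otimes \xi_i\Bigr)<\binom{r}{i}.
$$
We call $f$ \emph{good} if, in addition, $H^1(X,f^*T_{\PP^r})=0$ and the image of some irreducible component of $X$ spans $\PP^r$.
\end{defi}

If $X$ has arithmetic genus $g$ and $f$ has degree $d$, Riemann--Roch gives
$$
\chi\Bigl(X,\bigwedge^i M_f\otimes \xi_i\Bigr)=\binom{r}{i}\Bigl(\deg(\xi_i)-\frac{id}{r}+1-g\Bigr).
$$
The definition therefore forces $\deg(\xi_i)=g-1+\lfloor id/r\rfloor$. By semicontinuity, the Raynaud condition on a smooth curve is equivalent to \eqref{eq:raynaud}.

\begin{lm}\label{lm:smooth}
If there is a good map $f\colon X\to \PP^r$ of degree $d$ from a nodal curve of arithmetic genus $g$, then a general Brill--Noether curve of genus $g$ and degree $d$ satisfies \eqref{eq:raynaud}.
\end{lm}

\begin{proof}
Write $\xi_i=\OO_X(D_i)$, with $D_i$ supported at smooth points. Mark these points, and enough others to make $X$ a stable $N$-pointed curve. Let $\mathcal{X}\to B$ be the universal family over a connected \'etale neighbourhood of this curve in $\overline{\cM}_{g,N}$. Using the marked sections, the $\xi_i$ extend to $\mathcal{X}$. Since $H^1(X,f^*T_{\PP^r})=0$, the scheme of maps from the fibres of $\mathcal{X}$ to $\PP^r$ is smooth over $B$ at $[f]$. So $f$ also extends to $\mathcal{X}$ after an \'etale base change. By semicontinuity, its restriction to a general fibre is nondegenerate and satisfies the Raynaud condition. These fibres dominate $\cM_g$, so they are Brill--Noether curves. As \eqref{eq:raynaud} is an open condition, it holds for the general one.
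\end{proof}

\subsection{Attaching rational curves}
With regard to exterior powers of the kernel bundle, the curve $R_0$ of \eqref{eq:R0} behaves like a rational normal curve.

\begin{lm}\label{lm:acyclic}
Let $R\subseteq \PP^r$ be a rational normal curve or the curve $R_0$. For each $0\leq i\leq r$ there is a line bundle $\eta_i$ on $R$ such that $\bigwedge^i M_R\otimes \eta_i$ has no cohomology.
\end{lm}

\begin{proof}
For a rational normal curve $M_R\cong \OO_{\PP^1}(-1)^{\oplus r}$, and we take $\eta_i=\OO_{\PP^1}(i-1)$.

Let $\OO(a,b)$ be the line bundle on $R_0$ of degree $a$ on $R'$ and degree $b$ on $\Lambda$. Extend the coordinates in \eqref{eq:R0} to maps $t,v\colon R_0\to \PP^1$, by setting $t=0$ on $\Lambda$ and $v=0$ on $R'$. The fibre of $M_{R_0}$ at a point is the space of linear forms vanishing there, and it has the basis
$$
x_1-tx_0,\quad x_2-tx_1,\quad \ldots,\quad x_{r-1}-tx_{r-2},\quad x_r-vx_0.
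$$
Here $x_j-tx_{j-1}$ is read as $x_{j-1}$ at $t=\infty$, and $x_r-vx_0$ as $x_0$ at $v=\infty$. These forms span line subbundles isomorphic to $t^*\OO_{\PP^1}(-1)$ and $v^*\OO_{\PP^1}(-1)$ respectively, so
$$
M_{R_0}\cong \OO(-1,0)^{\oplus (r-1)}\oplus \OO(0,-1).
$$
For $\eta_i=\OO(i-1,0)$, the bundle $\bigwedge^i M_{R_0}\otimes \eta_i$ is thus a sum of copies of $\OO(-1,0)$ and $\OO(0,-1)$. Both have no sections and Euler characteristic zero.
\end{proof}

Let $R$ be as in Lemma \ref{lm:acyclic}, let $f_Y\colon Y\to \PP^r$ be a map from a nodal curve, and let $\Delta\subseteq Y$ be a nonempty finite set of smooth points which $f_Y$ sends to distinct smooth points of $R$. Gluing each $p\in \Delta$ to $f_Y(p)\in R$ produces a nodal curve $X=Y\cup_{\Delta}R$ and a map $f\colon X\to \PP^r$, with
$$
\deg(f)=\deg(f_Y)+r \quad\text{and}\quad p_a(X)=p_a(Y)+|\Delta|-1.
$$
It does not matter whether $f_Y(Y)$ meets $R$ elsewhere.

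\begin{lm}\label{lm:glue}
If $f_Y$ satisfies the Raynaud condition, then so does $f$.
\end{lm}

\begin{proof}
Take $\xi_i$ on $Y$ as in Definition \ref{def:R} and $\eta_i$ on $R$ as in Lemma \ref{lm:acyclic}. Choose a line bundle $\zeta_i$ on $X$ restricting to $\xi_i(\Delta)$ on $Y$ and to $\eta_i$ on $R$. In the exact sequence
$$
0\longrightarrow \bigwedge^i M_{f_Y}\otimes \xi_i\longrightarrow \bigwedge^i M_f\otimes \zeta_i\longrightarrow \bigwedge^i M_R\otimes \eta_i\longrightarrow 0
$$
the last term has no cohomology. Hence the first two terms have the same $h^0$ and the same $h^1$.
\end{proof}

\section{Kernel bundles of elliptic curves}\label{sec:elliptic}

In this section we prove Theorem \ref{thm:ell}. Let $J$ be an elliptic curve with origin $o$. We denote by $\theta_x$ the translation by $x\in J$, and set $\alpha_x:=\theta_x^*\OO_J(o)\otimes \OO_J(-o)$. The map $x\mapsto \alpha_x$ is a group isomorphism from $J$ to $\Pic^0(J)$, and
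\begin{equation}\label{eq:square}
\theta_x^*A\cong A\otimes \alpha_x^{\otimes \deg(A)} \quad \text{for every line bundle } A \text{ on } J.
\end{equation}
By the \emph{maximal destabilizing subbundle} of a vector bundle we mean the first step of its Harder--Narasimhan filtration. It is the whole bundle precisely when the bundle is semistable.

\subsection{The proof of Theorem \ref{thm:ell}}
Fix $n\geq r+1$. Choose $J$ with a point $\tau$ of exact order $n$: any elliptic curve will do in characteristic zero, and any ordinary one in positive characteristic. Put $z_a:=a\tau$ for $a\in \ZZ/n\ZZ$. For $\bt=(t_a)_{a\in \ZZ/n\ZZ}\in \Aff^n$, consider the subsheaf
$$
E_{\bt}:=\Bigl\{(h_0,\ldots,h_{r-1})\in \OO_J^{\oplus r}\ :\ \sum_{j=0}^{r-1}h_j(z_a)\,t_a^j=0 \ \text{ for all } a\Bigr\}.
$$
There is one nonzero linear condition at each $z_a$, so the $E_{\bt}$ form a family of vector bundles of rank $r$ and degree $-n$. If the $t_a$ are distinct, then
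\begin{equation}\label{eq:nosections}
H^0(J,E_{\bt})=0,
\end{equation}
because a global section is a polynomial of degree at most $r-1$ with the $n$ roots $t_a$.

\begin{prop}\label{prop:key}
For general $\bt\in \Aff^n$, the bundle $E_{\bt}$ is semistable.
\end{prop}

\begin{proof}
Let $F_{\bt}\subseteq E_{\bt}$ be the maximal destabilizing subbundle. By the existence of relative Harder--Narasimhan filtrations \cite[Theorem 2.3.2]{HL}, the $F_{\bt}$ form a flat family over a dense open set $U\subseteq \Aff^n$, say of rank $s$ and degree $e$. After shrinking $U$, we may assume that the $t_a$ are distinct on $U$, and that $U$ is preserved by the cyclic shift $\sigma\colon (t_a)\mapsto (t_{a+1})$. The morphism
$$
U\longrightarrow \Pic^e(J),\qquad \bt\longmapsto \det(F_{\bt}),
$$
is constant, since $U$ is rational and $\Pic^e(J)$ is an elliptic curve. Call its value $A$.

Translation by $\tau$ sends $z_a$ to $z_{a+1}$, so $\theta_{\tau}^*E_{\bt}=E_{\sigma(\bt)}$. The maximal destabilizing subbundle is unique, so $\theta_{\tau}^*F_{\bt}=F_{\sigma(\bt)}$, and therefore $\theta_{\tau}^*A\cong A$. By \eqref{eq:square} this says that $e\tau=o$, that is, $n$ divides $e$.

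On the other hand, if $E_{\bt}$ is not semistable, then $e>-ns/r>-n$. Hence $e\geq 0$. The projection $\OO_J^{\oplus r}\to \OO_J^{\oplus s}$ onto $s$ suitable coordinates is injective on $F_{\bt}$. As $\deg(F_{\bt})\geq 0$, it induces an isomorphism $F_{\bt}\cong \OO_J^{\oplus s}$. This contradicts \eqref{eq:nosections}.
\end{proof}

It remains to recognize $E_{\bt}$ as a kernel bundle.

\begin{proof}[Proof of Theorem \ref{thm:ell}]
Choose $\bt$ so that $E_{\bt}$ is semistable and the $t_a$ are distinct and nonzero. Set $c_a:=\prod_{b\neq a}(t_a-t_b)^{-1}$. Comparing coefficients of $t^{n-1}$ in Lagrange's interpolation formula for $t^j$ gives
$$
\sum_a c_at_a^j=0 \quad \text{for } 0\leq j\leq n-2,
$$
and in particular for $0\leq j\leq r-1$. Let $Z:=\sum_a z_a$, let $\omega$ be a nonzero regular differential on $J$, and fix a point $q\notin Z$. Any residues with sum zero are those of a differential with simple poles, so there are functions $\varphi_0,\ldots,\varphi_{r-1}\in H^0(J,\OO_J(Z))$ with
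$$
\Res_{z_a}(\varphi_j\,\omega)=c_at_a^j \quad \text{for all } a.
$$
Subtracting constants, we arrange that $\varphi_j(q)=0$. Since $\varphi_0$ has a pole at every $z_a$, the sections $\varphi_0,\ldots,\varphi_{r-1},1$ generate $\OO_J(Z)$ and define a map of degree $n$,
$$
f:=[\varphi_0:\cdots:\varphi_{r-1}:1]\colon J\longrightarrow \PP^r.
$$
It satisfies
$$
f(z_a)=[1:t_a:\cdots:t_a^{r-1}:0]\in R' \quad\text{and}\quad f(q)=[0:\cdots:0:1]\in \Lambda,
$$
and these are $n+1$ distinct smooth points of $R_0$.

A local section of $M_f$ is a tuple $(h_0,\ldots,h_r)$ of regular functions with $h_r=-\sum_{j<r}h_j\varphi_j$. Forgetting $h_r$ identifies $M_f$ with the sheaf of tuples $(h_0,\ldots,h_{r-1})$ for which $\sum_{j<r}h_j\varphi_j$ is regular. This is the case exactly when the residues $c_a\sum_{j<r}h_j(z_a)t_a^j$ vanish. Thus $M_f\cong E_{\bt}$ is semistable. Finally, $H^0(J,M_f)=0$ by \eqref{eq:nosections}, which means that $f$ is nondegenerate.
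\end{proof}

\subsection{From semistability to the Raynaud condition}
The next lemma is well known, compare \cite[Lemma 6.1]{FL}. To cover all characteristics, we recall an argument from the theory of semi-homogeneous bundles \cite{Muk}. It uses the classical fact that a stable bundle on an elliptic curve has coprime rank and degree, and is determined by its rank and determinant \cite{At}, \cite{Oda}.

\begin{lm}\label{lm:ss}
Exterior powers of a semistable bundle on an elliptic curve $J$ are semistable. Consequently, a map $f\colon J\to \PP^r$ with $M_f$ semistable satisfies the Raynaud condition.
\end{lm}

\begin{proof}
Let $E$ be semistable of slope $e/s$, in lowest terms. A Jordan--H\"older filtration of $E$ induces a filtration of $\bigwedge^iE$ with associated graded bundle $\bigwedge^i\operatorname{gr}(E)$. We may therefore assume that $E$ is a direct sum of stable bundles $E_j$ of rank $s$ and degree $e$. For $x\in J$, the stable bundles $\theta_{sx}^*E_j$ and $E_j\otimes \alpha_x^{\otimes e}$ have the same determinant by \eqref{eq:square}, so they are isomorphic. It follows that $\theta_{sx}^*\bigwedge^iE\cong \bigwedge^iE\otimes \alpha_x^{\otimes ie}$. The maximal destabilizing subbundle $F$ of $\bigwedge^iE$ then satisfies $\theta_{sx}^*F\cong F\otimes \alpha_x^{\otimes ie}$ for every $x$. Taking determinants, we get $s\deg(F)=ie\rk(F)$. So $F$ has the same slope as $\bigwedge^iE$, which is therefore semistable.

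Now let $f$ have degree $n$ and let $\xi$ be a general line bundle of degree $\lfloor in/r\rfloor$. Then $W:=\bigwedge^iM_f\otimes \xi$ is semistable with slope in $(-1,0]$. If the slope is negative, $W$ has no sections. If it is zero, a nonzero section would make $\xi^{\vee}$ one of the finitely many Jordan--H\"older factors of $\bigwedge^iM_f$, contrary to the generality of $\xi$. Hence $h^0(J,W)=0$ and $h^1(J,W)=-\deg(W)<\binom{r}{i}$.
\end{proof}

\section{The Minimal Resolution property for Brill--Noether curves}

We call a pair $(d,g)$ \emph{good} if some nodal curve of arithmetic genus $g$ has a good map of degree $d$ to $\PP^r$. For instance, $(r,0)$ is good: a rational normal curve $R$ satisfies the Raynaud condition by Lemma \ref{lm:acyclic}, and $T_{\PP^r|R}\cong \OO_{\PP^1}(r+1)^{\oplus r}$ has no $H^1$.

\begin{lm}\label{lm:step}
If $(d,g)$ is good, then so is $(d+r,g+\epsilon)$ for $0\leq \epsilon\leq r+1$.
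\end{lm}

\begin{proof}
Let $f_Y\colon Y\to \PP^r$ be a good map of degree $d$ and genus $g$. Choose $r+2$ general points on a component of $Y$ whose image spans $\PP^r$. Their images are in linearly general position, so they lie on a rational normal curve $R$. Let $\Delta$ consist of $\epsilon+1$ of the points. The map $f\colon Y\cup_{\Delta}R\to \PP^r$ has degree $d+r$ and genus $g+\epsilon$, and it satisfies the Raynaud condition by Lemma \ref{lm:glue}. In the exact sequence
$$
0\longrightarrow T_{\PP^r|R}(-\Delta)\longrightarrow f^*T_{\PP^r}\longrightarrow f_Y^*T_{\PP^r}\longrightarrow 0
$$
the first term is $\OO_{\PP^1}(r-\epsilon)^{\oplus r}$, with $r-\epsilon\geq -1$. Both outer terms thus have vanishing $H^1$, and $f$ is good.
\end{proof}

\begin{lm}\label{lm:base}
The pair $(n+r,g)$ is good for all $n\geq r$ and $1\leq g\leq n+1$.
\end{lm}

\begin{proof}
For $n=r$, apply Lemma \ref{lm:step} to $(r,0)$ with $\epsilon=g$. For $n\geq r+1$, let $f_J\colon J\to \PP^r$ be the map given by Theorem \ref{thm:ell}, and let $\Delta\subseteq J$ consist of $g$ points mapping to distinct smooth points of $R_0$. The map $f\colon J\cup_{\Delta}R_0\to \PP^r$ has degree $n+r$ and genus $g$, and it satisfies the Raynaud condition by Lemmas \ref{lm:ss} and \ref{lm:glue}. Consider the exact sequence
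$$
0\longrightarrow f_J^*T_{\PP^r}(-\Delta)\longrightarrow f^*T_{\PP^r}\longrightarrow T_{\PP^r|R_0}\longrightarrow 0.
$$
The first term is a twist of $M_{f_J}^{\vee}$, so it is semistable, of slope $n+\frac{n}{r}-g\geq \frac{n}{r}-1>0$. Its $H^1$ vanishes by Serre duality. The last term is globally generated on a curve with $H^1(R_0,\OO_{R_0})=0$, so its $H^1$ vanishes as well. Since $f_J$ is nondegenerate, $f$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:fmp} and Lemma \ref{lm:smooth}, it is enough to show that $(d,g)$ is good whenever $g\geq 1$, $d\geq 2r$ and $\rho(g,r,d)\geq 0$. We use induction on $d$. With $n:=d-r$, we have $\rho(g,r,d)=(r+1)n-rg$, so the last hypothesis reads $g\leq n+\lfloor n/r\rfloor$.

If $d\leq 3r-1$, then $r\leq n\leq 2r-1$ and $g\leq n+1$, so Lemma \ref{lm:base} applies. If $d\geq 3r$, put $g':=\max\{1,g-r-1\}$. Then $\rho(g',r,d-r)\geq 0$, because $\rho(1,r,d-r)>0$ and $\rho(g-r-1,r,d-r)=\rho(g,r,d)$. By induction $(d-r,g')$ is good, and Lemma \ref{lm:step} with $\epsilon=g-g'$ shows that $(d,g)$ is good.
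\end{proof}

\end{document}
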